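# A short proof of the Smoluchowski–Kramers approximation with state-dependent damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Xi proved that, as the mass $\mu$ tends to zero, the solution of a stochastic wave equation with state-dependent damping converges in probability to the solution of a quasilinear parabolic equation with a noise-induced drift. We give a short, self-contained proof without tightness or a change of probability space. One estimate, in a suitable norm on $H^{-1}$, shows both that the solutions form a Cauchy family and that the limit equation has only one solution. The proof needs fewer hypotheses. It gives mean-square convergence in $C([0,T];L^2)$, and the optimal rate $\sqrt\mu$ in $L^2(\Omega\times(0,T);L^2)$.

## 1. The result

### Setting

Let $\mathcal O\subset\mathbb R^n$ be a bounded open set, and let $H=L^2(\mathcal O)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Let $(e_k)$ be an orthonormal basis of Dirichlet eigenfunctions, $-\Delta e_k=\alpha_ke_k$, with $0<\alpha_1\le\alpha_2\le\cdots$. The space $H^s$ has norm $\|h\|_s^2=\sum_k\alpha_k^s\langle h,e_k\rangle^2$. In particular, $H^1=H^1_0(\mathcal O)$ and $\|h\|_1=\|\nabla h\|$.

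Let $W=(\beta_i)$ be a sequence of independent Brownian motions on a stochastic basis satisfying the usual conditions. For $J=(J_i)\in\ell^2(H)$, write $J\,dW=\sum_iJ_i\,d\beta_i$ and $\|J\|^2=\sum_i\|J_i\|^2$.

Fix $T>0$. We use two spaces of processes:

- $\mathbb L^q(V)$ consists of the progressively measurable elements of $L^q(\Omega\times(0,T);V)$.
- $\mathbb S(V)$ is the Banach space of continuous adapted $V$-valued processes with finite norm $(\mathbb E\sup_{t\le T}\|\cdot\|_V^2)^{1/2}$.

**Hypothesis (H).** The function $\gamma\in C^1(\mathbb R)$ has bounded derivative, and $0<\gamma_0\le\gamma\le\gamma_1$. The maps $f:H\to H$ and $\sigma=(\sigma_i):H\to\ell^2(H)$ are Lipschitz, with a common constant $L>0$. The initial data are $(u_0,v_0)\in H^1\times H$.

The wave equation with mass $\mu>0$ and initial value $(u_0,v_0)$ is

$$
du_\mu=v_\mu\,dt,\qquad 
\mu\,dv_\mu=\big[\Delta u_\mu-\gamma(u_\mu)v_\mu+f(u_\mu)\big]dt+\sigma(u_\mu)\,dW. \tag{1}
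$$

A solution is a pair in $\mathbb S(H^1\times H)$ that satisfies (1) in $H\times H^{-1}$.

The limit equation is

$$
du=\Big[\frac{\Delta u}{\gamma(u)}+\frac{f(u)}{\gamma(u)}-\frac{\gamma'(u)}{2\gamma(u)^3}\sum_i\sigma_i(u)^2\Big]dt+\frac{\sigma(u)}{\gamma(u)}\,dW,\qquad u(0)=u_0, \tag{2}
$$

where, as in [CX],

$$
\frac{\Delta u}{\gamma(u)}:=\operatorname{div}\frac{\nabla u}{\gamma(u)}+\frac{\gamma'(u)}{\gamma(u)^2}|\nabla u|^2 .
$$

We say that an equation holds *weakly* if, for each $\psi\in C_c^\infty(\mathcal O)$, its time-integrated form tested against $\psi$ holds for almost every $(\omega,t)$. A solution of (2) is an element of $\mathbb L^2(H^1)$ that satisfies (2) weakly.

**Theorem.** *Assume (H). Then (1) has a unique solution for each $\mu>0$, and (2) has a unique solution $u$. This solution has a representative in $\mathbb S(H)$. There is a constant $C$ such that, for all $0<\mu\le1$,*

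$$
\mathbb E\int_0^T\|u_\mu-u\|^2\,dt\le C\mu, \tag{3}
$$

$$
\mathbb E\sup_{t\le T}\|u_\mu(t)-u(t)\|^2\le C\mu^{1/4}. \tag{4}
$$

*In particular, for all $\delta,\eta>0$ and $q<\infty$,*

$$
\lim_{\mu\to0}\mathbb P\Big(\|u_\mu-u\|_{C([0,T];H^{-\delta})}+\|u_\mu-u\|_{L^q(0,T;H)}>\eta\Big)=0. \tag{5}
$$

### Previously known results

The best previous result for (1) that I know is the main theorem of Cerrai and Xi [CX, Theorem 7.1]. It states (5), together with existence and uniqueness for (2).

Their assumptions imply (H), with $\sigma_i(h)$ equal to their $\sigma(h)Qe_i$. They also require a $C^3$ boundary, a bounded $\sigma$, coefficients $f$ and $\sigma$ that act pointwise, and a one-sided growth condition on $f$ involving $\alpha_1$. Their solution class lies between $\mathbb S(H)\cap\mathbb L^2(H^1)$ and $\mathbb L^2(H^1)$. So the theorem above contains theirs in full.

Later treatments of state-dependent friction also rely on compactness. They include Cerrai and Debussche [CD] on systems with nonlocal friction and smoother data, Guelmame and Vovelle [GV] on the one-dimensional variational wave equation, and Liu, Jiang and Wang [LJW] on Lévy noise.

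For constant friction, convergence goes back to Cerrai and Freidlin [CF]. Bréhier and Lei [BL] obtain rates for constant friction and additive noise. I know of no earlier compactness-free proof, and no earlier rate, for (1) with nonconstant $\gamma$.

### What is new

The main contribution is the simpler proof.

| Task | In [CX] | Here |
|---|---|---|
| Solving (1) | Nonlinear $m$-dissipative operators and Yosida approximation | Picard iteration |
| Uniform bounds | Coupled estimates and an argument by contradiction | A sum of two energies and a time average |
| Convergence | Simon's compactness criteria, tightness, Skorokhod representation, martingale identification, the Gyöngy–Krylov lemma | A Cauchy estimate (Lemma 4) and a geometric series |
| Uniqueness of the limit | An $L^1$ argument with smoothed absolute values and superharmonic test functions | Lemma 4 again |

The estimates (3) and (4) and the weaker hypotheses are by-products.

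Several ingredients come from elsewhere. The change of variables, the two energies and the form of the bounds in Lemma 3 come from [CX]. Estimating differences in $H^{-1}$ is the classical method for porous medium equations. Cerrai and Xie [CXie] use it for the limit equation, under a smallness condition on the Lipschitz constants of $f$ and $\sigma$. Norms defined by $(\lambda-\Delta)^{-1}$ appear in [BRR, RWX]. Lemma 5 and its proof by mollification follow [DHV, Proposition A.1] and [CX, Appendix A].

The proof rests on two observations. Taking $\lambda$ large removes any smallness condition. The resulting estimate also applies to the wave equations themselves, with the momentum as an error term.

We use no result from these papers. We use only textbook tools: Itô's formula for real processes and for the squared norm of a Hilbert-space-valued Itô process, the Doob and Burkholder–Davis–Gundy (BDG) inequalities, the stochastic Fubini theorem (see [DZ] for these), Gronwall's lemma, and the chain rule in $H_0^1$.

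## 2. Preliminaries

Constants $C$ may depend on $\mathcal O$, $T$ and the data in (H), but never on the mass. For a real process $Y$, put $Y^*=\sup_{t\le T}|Y(t)|$. We will use the following standard form of Gronwall's lemma twice.

**Lemma 1.** *Let $Y\ge0$ be continuous and adapted, with $\mathbb EY^*<\infty$. Let $D,R\in\mathbb L^1(\mathbb R)$ be nonnegative, and let $N$ be a continuous local martingale with $N(0)=0$. Suppose that, for a constant $K$,*

$$
dY+D\,dt\le K(Y+R)\,dt+dN,\qquad d[N]\le KY(Y+D)\,dt .
$$

*Then*

$$
\mathbb EY^*+\mathbb E\int_0^TD\,dt\le C_{K,T}\Big(\mathbb EY(0)+\mathbb E\int_0^TR\,dt\Big).
$$

*Proof.* By the BDG and Young inequalities,

$$
\mathbb EN^*\le\tfrac12\mathbb EY^*+C_K\,\mathbb E\int_0^T(Y+D)\,dt<\infty .
$$

Hence $N$ is a martingale. Taking expectations in the integrated inequality for $Y$ and applying Gronwall's lemma bounds $\mathbb E\int_0^T(Y+D)\,dt$ by the required quantity. Now take the supremum before the expectation, insert the bound on $\mathbb EN^*$, and absorb $\frac12\mathbb EY^*$. ∎

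### The change of variables

Let $g(r)=\int_0^r\gamma(s)\,ds$. Composition with $g$ or $g^{-1}$ is Lipschitz on $H$ and maps $H^1$ into itself. Moreover,

$$
\langle g(a)-g(b),a-b\rangle\ge\gamma_0\|a-b\|^2,\qquad \|g(a)\|\ge\gamma_0\|a\|,\qquad \|g(a)\|_1\le\gamma_1\|a\|_1. \tag{6}
$$

Define

$$
p_\mu=\mu v_\mu,\qquad z_\mu=g(u_\mu)+p_\mu .
$$

For $u\in C^1([0,T];H)$ we have $\partial_tg(u)=\gamma(u)\partial_tu$. Dropping the index $\mu$, we see that (1) is equivalent to

$$
du=\frac{z-g(u)}{\mu}\,dt,\qquad dz=[\Delta u+f(u)]\,dt+\sigma(u)\,dW, \tag{7}
$$

for $(u,z)\in\mathbb S(H^1\times H)$ with initial value $X_0=(u_0,\,g(u_0)+\mu v_0)$.

**Lemma 2.** *For each $\mu>0$, system (7), and hence (1), has a unique solution.*

*Proof.* Give $\mathcal H_s=H^s\times H^{s-1}$ the squared norm $\mu\|u\|_s^2+\|z\|_{s-1}^2$. The free system $u'=z/\mu$, $z'=\Delta u$ defines a strongly continuous unitary group $S(t)$ on each $\mathcal H_s$. By variation of constants in each Fourier mode, (7) is the fixed point equation $X=\Gamma X$ for $X=(u,z)$, where

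$$
\Gamma X(t)=S(t)\Big[X_0+\int_0^tS(-s)\big(-g(u)/\mu,\,f(u)\big)\,ds+\int_0^tS(-s)\big(0,\sigma(u)\big)\,dW\Big].
$$

The coefficients are Lipschitz on $\mathcal H_0$. By (6), they have linear growth on $\mathcal H_1$. So $\Gamma$ maps $\mathbb L^2(\mathcal H_j)$ into $\mathbb S(\mathcal H_j)$ for $j=0,1$, and Doob's inequality gives

$$
\mathbb E\sup_{s\le t}\|\Gamma X-\Gamma X'\|_{\mathcal H_0}^2\le K_\mu\int_0^t\mathbb E\|X-X'\|_{\mathcal H_0}^2\,ds,
$$

$$
\mathbb E\sup_{s\le t}\|\Gamma X\|_{\mathcal H_1}^2\le K_\mu\Big(1+\int_0^t\mathbb E\|X\|_{\mathcal H_1}^2\,ds\Big).
$$

By the first bound, the Picard iterates $X^k=\Gamma^k(0)$ converge in $\mathbb S(\mathcal H_0)$ to the unique fixed point $X$. By the second bound and induction, $\mathbb E\|X^k(t)\|_{\mathcal H_1}^2\le K_\mu e^{K_\mu t}$. Fatou's lemma gives $X\in\mathbb L^2(\mathcal H_1)$. Hence $X=\Gamma X\in\mathbb S(\mathcal H_1)$. ∎

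## 3. The energy estimate

**Lemma 3.** *For $0<\mu\le1$, the energy $\mathcal E=\mu\|u_\mu\|_1^2+\|p_\mu\|^2$ satisfies*

$$
\mathbb E\int_0^T\mathcal E\,dt\le C\mu,\qquad \mathbb E\,\mathcal E^*\le C\sqrt\mu .
$$

*Proof.* Drop the index $\mu$, and put $\widetilde{\mathcal E}=\mu\|u\|_1^2+\|z\|^2$. Equations (1) and (7) give, respectively,

$$
d\mathcal E=\Big[-\frac2\mu\langle\gamma(u)p,p\rangle+2\langle f(u),p\rangle+\|\sigma(u)\|^2\Big]dt+2\langle p,\sigma(u)\,dW\rangle, \tag{8}
$$

$$
d\widetilde{\mathcal E}=\Big[-2\langle\gamma(u)\nabla u,\nabla u\rangle+2\langle f(u),z\rangle+\|\sigma(u)\|^2\Big]dt+2\langle z,\sigma(u)\,dW\rangle. \tag{9}
$$

To justify these identities, apply Itô's formula to $\mu\alpha_ku_k^2+p_k^2$ and to $\mu\alpha_ku_k^2+z_k^2$, where the index $k$ denotes a Fourier coefficient. The terms $\pm2\alpha_ku_kp_k$ and $\pm2\alpha_ku_kz_k$ cancel. The remaining terms can be summed over $k$ by dominated convergence, since $u,g(u)\in\mathbb L^2(H^1)$ and $p,z\in\mathbb S(H)$.

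Let $Y=1+\mathcal E+\widetilde{\mathcal E}$, so that $Y(0)\le C$. Since $\gamma_0\|u\|\le\|g(u)\|=\|z-p\|$, we have

$$
\|f(u)\|^2+\|\sigma(u)\|^2\le CY.
$$

The two dissipative terms in (8) and (9) add up to at most $-2\gamma_0\mathcal E/\mu$. Adding the two identities therefore gives

$$
dY+\frac{2\gamma_0}{\mu}\mathcal E\,dt\le CY\,dt+dN,\qquad d[N]\le CY^2\,dt .
$$

By Lemma 1,

$$
\mathbb EY^*\le C,\qquad \mathbb E\int_0^T\mathcal E\,dt\le C\mu . \tag{10}
$$

For the supremum, let $M$ be the stochastic integral in (8). Then $[M]_T\le CY^*\int_0^T\mathcal E\,dt$. By BDG, Cauchy–Schwarz and (10), we get $\mathbb EM^*\le C\sqrt\mu$. Also, by (8),

$$
\mathcal E(t)\le\mathcal E(s)+C(t-s)Y^*+2M^*,\qquad 0\le s\le t\le T .
$$

If $t\ge\sqrt\mu$, average this over $s\in[t-\sqrt\mu,t]$. Otherwise take $s=0$. This yields

$$
\mathcal E^*\le\mathcal E(0)+\frac1{\sqrt\mu}\int_0^T\mathcal E\,ds+C\sqrt\mu\,Y^*+2M^* .
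$$

Since $\mathcal E(0)\le C\mu$, every term on the right has expectation at most $C\sqrt\mu$. ∎

## 4. The stability estimate

Put

$$
\Phi(u)(t)=\int_0^t[\Delta u+f(u)]\,ds+\int_0^t\sigma(u)\,dW .
$$

By Doob's inequality, $\Phi$ is Lipschitz from $\mathbb L^2(H^1)$ to $\mathbb S(H^{-1})$, and from $\mathbb L^2(H)$ to $\mathbb S(H^{-2})$. The second equation in (7) reads

$$
g(u_\mu)+p_\mu=z_\mu=g(u_0)+\mu v_0+\Phi(u_\mu). \tag{11}
$$

The next lemma is the heart of the proof. It treats the momentum as an arbitrary error term.

**Lemma 4.** *For $j=1,2$, let $u_j\in\mathbb L^2(H^1)$, $a_j\in H$ and $z_j=a_j+\Phi(u_j)$. Suppose that $p_j:=z_j-g(u_j)$ belongs to $\mathbb L^2(H)$. Then*

$$
\mathbb E\sup_{t\le T}\|z_1-z_2\|_{-1}^2+\mathbb E\int_0^T\|u_1-u_2\|^2dt\le C\Big(\|a_1-a_2\|^2+\mathbb E\int_0^T\|p_1-p_2\|^2dt\Big).
$$

*Proof.* Set $\lambda=L^2/\gamma_0$. Give $H^{-1}$ the equivalent inner product

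$$
(h,k)_\lambda=\langle(\lambda-\Delta)^{-1}h,k\rangle ,
$$

with norm $|\cdot|_\lambda$. Expanding in the basis $(e_k)$ shows that

$$
|h|_\lambda^2\le\lambda^{-1}\|h\|^2\quad(h\in H),\qquad
(\Delta h,k)_\lambda=-\langle h,k\rangle+\lambda(h,k)_\lambda\quad(h\in H^1,\ k\in H^{-1}).
$$

Bars denote differences: $\bar u=u_1-u_2$, $\bar f=f(u_1)-f(u_2)$, and so on. The process $\bar z$ is an Itô process in the Hilbert space $H^{-1}$, so

$$
d|\bar z|_\lambda^2=\Big[-2\langle\bar u,\bar z\rangle+2(\lambda\bar u+\bar f,\bar z)_\lambda+\sum_i|\bar\sigma_i|_\lambda^2\Big]dt+dN,\qquad dN=2(\bar z,\bar\sigma\,dW)_\lambda .
$$

We bound the three terms in the bracket. The first bound uses $\bar z=g(u_1)-g(u_2)+\bar p$ and (6), and the third uses the choice of $\lambda$:

$$
\begin{aligned}
-2\langle\bar u,\bar z\rangle&\le-2\gamma_0\|\bar u\|^2+2\|\bar u\|\,\|\bar p\|,\\
2(\lambda\bar u+\bar f,\bar z)_\lambda&\le C\|\bar u\|\,|\bar z|_\lambda,\\
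\sum_i|\bar\sigma_i|_\lambda^2&\le\frac{L^2}{\lambda}\|\bar u\|^2=\gamma_0\|\bar u\|^2 .
\end{aligned}
$$

Thus the Itô correction uses up only half of the dissipation. By Young's inequality,

$$
d|\bar z|_\lambda^2+\frac{\gamma_0}2\|\bar u\|^2dt\le C\big(|\bar z|_\lambda^2+\|\bar p\|^2\big)dt+dN .
$$

The third bound also gives $d[N]\le4\gamma_0|\bar z|_\lambda^2\|\bar u\|^2dt$. Apply Lemma 1 with $Y=|\bar z|_\lambda^2$, $D=\frac{\gamma_0}2\|\bar u\|^2$ and $R=\|\bar p\|^2$. ∎

## 5. Convergence

### The limit, and proof of (3)

Let $0<\nu\le\mu\le1$. By Lemma 3, $\mathbb E\int_0^T\|p_\mu-p_\nu\|^2dt\le C\mu$. So (11) and Lemma 4 give

$$
\mathbb E\sup_{t\le T}\|z_\mu-z_\nu\|_{-1}^2+\mathbb E\int_0^T\|u_\mu-u_\nu\|^2dt\le C\mu . \tag{12}
$$

Hence $u_\mu$ converges in $\mathbb L^2(H)$ to some $u$. Letting $\nu\to0$ gives (3).

By Lemma 3, $(u_\mu)$ is bounded in $\mathbb L^2(H^1)$, so $u\in\mathbb L^2(H^1)$ by Fatou's lemma. Also $p_\mu\to0$ in $\mathbb L^2(H)$. Passing to the limit in (11), in the space $\mathbb L^2(H^{-2})$, we obtain

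$$
g(u)=g(u_0)+\Phi(u)\qquad\text{for a.e. }(\omega,t). \tag{13}
$$

Lemma 4, with $a_1=a_2$ and $p_1=p_2=0$, shows that $u$ is the only solution of (13) in $\mathbb L^2(H^1)$.

### Proof of (4) and (5)

Composition with a nonlinear function is in general not continuous in $H^{-\delta}$. So (5) needs more than convergence of $g(u_\mu)$ in $C([0,T];H^{-\delta})$. We obtain uniform convergence in $H$ by comparing the masses $\mu$ and $\mu/2$.

Write $\bar u=u_\mu-u_{\mu/2}$, and define $\bar z$ and $\bar p$ in the same way. By (6), at every time,

$$
\gamma_0\|\bar u\|^2\le\langle\bar u,\bar z-\bar p\rangle\le\|\bar u\|_1\|\bar z\|_{-1}+\|\bar u\|\,\|\bar p\| .
$$

Therefore $\|\bar u\|^2\le C\big(\|\bar u\|_1\|\bar z\|_{-1}+\|\bar p\|^2\big)$. Lemma 3 and (12) give

$$
\mathbb E\sup_{t\le T}\|\bar u\|_1^2\le C\mu^{-1/2},\qquad
\mathbb E\sup_{t\le T}\|\bar z\|_{-1}^2\le C\mu,\qquad
\mathbb E\sup_{t\le T}\|\bar p\|^2\le C\mu^{1/2}.
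$$

By Cauchy–Schwarz,

$$
\|u_\mu-u_{\mu/2}\|_{\mathbb S(H)}^2\le C\big(\mu^{-1/4}\mu^{1/2}+\mu^{1/2}\big)\le C\mu^{1/4}.
$$

Thus the sequence $(u_{2^{-k}\mu})_{k\ge0}$ has summable increments in $\mathbb S(H)$ and converges there. By (3), its limit is a continuous representative of $u$. Such a representative is unique up to indistinguishability, so it does not depend on $\mu$. Summing the increments gives

$$
\|u_\mu-u\|_{\mathbb S(H)}\le C\sum_{k\ge0}(2^{-k}\mu)^{1/8}\le C\mu^{1/8},
$$

which is (4). Both norms in (5) are bounded by a constant times the norm of $C([0,T];H)$, so (5) follows from Chebyshev's inequality.

## 6. The noise-induced drift

It remains to show that (13) and (2) have the same solutions in $\mathbb L^2(H^1)$. This follows from a chain rule.

**Lemma 5.** *Let $y\in\mathbb L^2(H^1)$ satisfy*

$$
dy=(\operatorname{div}G+F)\,dt+J\,dW
$$

*weakly, with initial value $y_0\in H$. Assume that $G\in\mathbb L^2(L^2(\mathcal O;\mathbb R^n))$, $F\in\mathbb L^1(L^1(\mathcal O))$ and $J\in\mathbb L^2(\ell^2(H))$. Let $\varphi\in C^2(\mathbb R)$ have bounded first and second derivatives. Then, weakly and with initial value $\varphi(y_0)$,*

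$$
d\varphi(y)=\Big[\operatorname{div}\big(\varphi'(y)G\big)-\varphi''(y)\nabla y\cdot G+\varphi'(y)F+\frac12\varphi''(y)\sum_iJ_i^2\Big]dt+\varphi'(y)J\,dW. \tag{14}
$$

*Proof.* Fix $\psi\in C_c^\infty(\mathcal O)$. A superscript $\varepsilon$ denotes spatial convolution with a standard mollifier of radius $\varepsilon<\operatorname{dist}(\operatorname{supp}\psi,\partial\mathcal O)$.

For $x\in\operatorname{supp}\psi$, test the equation against the mollifier centred at $x$. This shows that $y^\varepsilon(\cdot,x)$ agrees a.e. with the real Itô process that starts at $y_0^\varepsilon(x)$ and has drift $(\operatorname{div}G^\varepsilon+F^\varepsilon)(x)$ and diffusion coefficient $J^\varepsilon(x)$.

Apply Itô's formula to $\varphi$ of this process and multiply by $\psi(x)$. Integrate in $x$ using the stochastic Fubini theorem, and integrate the divergence term by parts. The result is (14), integrated in time and tested against $\psi$, with $y_0,y,G,F,J$ replaced by their mollifications.

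Let $\varepsilon\to0$. On $\Omega\times(0,T)\times\operatorname{supp}\psi$, the following quantities converge to their unmollified counterparts:

- $y_0^\varepsilon$, $y^\varepsilon$, $\nabla y^\varepsilon$, $G^\varepsilon$ and $J^\varepsilon$, in $L^2$;
- $F^\varepsilon$, $\nabla y^\varepsilon\cdot G^\varepsilon$ and $\sum_i(J_i^\varepsilon)^2$, in $L^1$;
- $\varphi'(y^\varepsilon)$ and $\varphi''(y^\varepsilon)$, boundedly and in measure.

By the Lipschitz continuity of $\varphi$, dominated convergence and the Itô isometry, every term of the tested identity converges in $L^1(\Omega\times(0,T))$. ∎

Let $u\in\mathbb L^2(H^1)$. Equation (13) is equivalent to the statement that

$$
dg(u)=[\Delta u+f(u)]\,dt+\sigma(u)\,dW \tag{15}
$$

holds weakly with initial value $g(u_0)$. To see this, test against a countable subset of $C_c^\infty(\mathcal O)$ that is dense in $H^1$. Below, $\gamma$, $\gamma'$, $f$ and $\sigma$ are evaluated at $u$.

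**From (15) to (2).** Apply Lemma 5 with $y=g(u)$, $\varphi=g^{-1}$, $G=\nabla u$, $F=f$ and $J=\sigma$. Here

$$
\varphi'(y)=\frac1\gamma,\qquad \varphi''(y)=-\frac{\gamma'}{\gamma^3},\qquad \nabla y=\gamma\nabla u.
$$

So (14) becomes

$$
du=\Big[\operatorname{div}\frac{\nabla u}{\gamma}+\frac{\gamma'}{\gamma^2}|\nabla u|^2+\frac f\gamma-\frac{\gamma'}{2\gamma^3}\sum_i\sigma_i^2\Big]dt+\frac\sigma\gamma\,dW,
$$

which is (2).

**From (2) to (15).** Apply Lemma 5 with $y=u$, $\varphi=g$, $G=\nabla u/\gamma$, $J=\sigma/\gamma$ and

$$
F=\frac{\gamma'}{\gamma^2}|\nabla u|^2+\frac f\gamma-\frac{\gamma'}{2\gamma^3}\sum_i\sigma_i^2\ \in\ \mathbb L^1(L^1(\mathcal O)).
$$

The noise term in (14) is $\sigma\,dW$, and the drift is

$$
\Delta u-\frac{\gamma'}{\gamma}|\nabla u|^2+\gamma F+\frac{\gamma'}{2\gamma^2}\sum_i\sigma_i^2=\Delta u+f .
$$

This is (15).

The limit $u$ constructed in Section 5 is therefore the unique solution of (2). Since $u\in\mathbb S(H)$, each tested identity holds almost surely for all $t\in[0,T]$. The theorem is proved. ∎

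**Remark (the rate in (3) is optimal).** Take $\gamma=1$, $f(u)=\alpha_1u$, $\sigma\,dW=e_1\,d\beta_1$ and $u_0=v_0=0$. Then $u=\beta_1e_1$ and

$$
u(t)-u_\mu(t)=p_\mu(t)=e_1\int_0^te^{-(t-s)/\mu}\,d\beta_1(s).
$$

Hence $\mathbb E\|u_\mu(t)-u(t)\|^2=\frac\mu2(1-e^{-2t/\mu})$, and (3) cannot be improved under (H). I do not claim that the exponent in (4) is optimal.
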